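\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Problem}{Moments Finiteness Problem}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Di}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Bounds in the Moments Finiteness Problem]{Sharp Bounds in the Moments Finiteness Problem and Center Problem for ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many moments of a Lipschitz path in a given curve $\Gamma\subset\R^n$ must vanish in order that all of them vanish? For $n=2$ we show that the optimal degree is $\pi x-\Theta(x^{1/3})$, where $x$ is the ratio of the circumradius to the least inradius of a face of $\Gamma$. For $n\ge3$ we replace the linear dependence on the lengths of the edges in A.~Brudnyi's estimate by a logarithmic one, give a version valid for all finite graphs with rectifiable edges, and show that both bounds have the optimal order. The results apply to universal centers of ODEs.
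\end{abstract}

\maketitle

\section{Introduction}

Let $G=(g_1,\dots,g_n):[a,b]\to\R^n$ be a Lipschitz path.

\begin{D}
The \emph{moments of degree $k$} of $G$ are the numbers
\[
\int_G x_1^{k_1}\cdots x_n^{k_n}\,dx_i=\int_a^b g_1^{k_1}\cdots g_n^{k_n}g_i'\,dt,\qquad k_1+\dots+k_n=k,\quad 1\le i\le n.
\]
\end{D}

They arise in the center problem for the equation
\begin{equation}\label{ode}
\frac{dv}{dt}=\sum_{j=1}^n g_j'\,v^{j+1}.
\end{equation}
This equation has a \emph{center} if $v(a)=v(b)$ for all small solutions, and a \emph{universal center} if all iterated integrals of $g_1',\dots,g_n'$ are zero. For analytic $G$ the latter happens exactly when all moments vanish (see Section 4). This led A.~Brudnyi \cite{B} to the following question.

\begin{Problem}
Given a curve $\Gamma\subset\R^n$, find $N$ such that, for Lipschitz paths in $\Gamma$, vanishing of the moments of degrees $\le N$ implies vanishing of all moments.
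\end{Problem}

The moments of degree zero vanish if and only if the path is closed. A \emph{cycle} in $\Gamma$ is a finite real linear combination of closed Lipschitz paths in $\Gamma$; its moments are defined by linearity.

\begin{D}
$N(\Gamma)$ is the least $N\ge0$ such that every cycle in $\Gamma$ whose moments of degrees $\le N$ vanish has all its moments equal to zero.
\end{D}

By linear algebra, every moment of a closed path in $\Gamma$ is then a linear combination of its moments of degrees $\le N(\Gamma)$, with coefficients depending only on $\Gamma$. The main theorems of \cite{B} bound $N(\Gamma)$ by geometric characteristics of $\Gamma$, and we know of no later improvement of them. Bounds of another kind, in terms of algebraic or differential complexity, appear in \cite{CGM}, \cite{BB} and \cite{LP}.

In this paper we find the optimal form of these geometric bounds. In the plane we obtain the sharp constant and the exact order of the second term (Section 2). In higher dimensions we obtain the exact order in the whole range of the parameters (Section 3). Our lower bounds are realized by single closed paths, so they apply to the problem as originally posed.

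The upper bounds follow the principle behind Logan's phenomenon: a function orthogonal to polynomials cannot attain its maximal modulus on a set carrying most of the $L^1$-norm of some polynomial. See \cite{DL}, \cite{BKP}, \cite{MR} and, for spherical caps, \cite{D}. We use the classical extremal function $\sgn\sin M\theta$ of Korkin, Zolotarev and Markov, and the duality of the Markov moment problem \cite{KN}. The sharp planar bound comes from an odd lift of the winding number to the sphere, which treats all positions of a face at once.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Moments Finiteness Problem for $n=2$}

Let $\Gamma\subset\R^2$ be a compact set with empty interior. Its \emph{faces} are the bounded components of $\R^2\setminus\Gamma$. We assume only that their number $m$ is finite and positive. Let $R$ be the radius of the smallest closed disc containing all faces. Let $\rho$ be the largest number such that every face contains an open disc of radius $\rho$.

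\begin{Th}\label{T1}
We have
\[
N(\Gamma)\le\frac{\pi}{\arcsin(\rho/R)}-1<\frac{\pi R}{\rho}-1.
\]
Every moment of a closed Lipschitz path $(g_1,g_2)$ in $\Gamma$ is a linear combination, with coefficients depending only on $\Gamma$, of at most $m$ fixed moments
\[
\int_a^b g_1^{k_1}g_2^{k_2}g_2'\,dt,\qquad k_1\ge1,\quad k_1+k_2\le N(\Gamma).
\]
\end{Th}

\begin{Rem}
Theorem 2.3 of \cite{B}, the main planar result there, concerns Lipschitz triangulable curves. It gives such a representation with
\[
\max\{k_1-1,k_2\}\le\Bigl\lfloor\frac{27\pi}{2}\cdot\frac{A}{r^2}\cdot\frac dr\Bigr\rfloor+1.
\]
Here edges lying on no simple closed curve are discarded, which does not change $N(\Gamma)$. The number $A$ is the largest area of a face. Each face contains a coordinate square of side $r$, and all faces lie in a coordinate square of side $2d$. The factor $A/r^2\ge1$ can be of order $(d/r)^2$. Since $R\le\sqrt2\,d$ and $\rho\ge r/2$, Theorem \ref{T1} gives
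\[
\max\{k_1-1,k_2\}\le 2\sqrt2\,\pi\,\frac dr-2 .
\]
\end{Rem}

For $x\ge1$ let $\mathcal N(x)$ be the maximum of $N(\Gamma)$ over all $\Gamma$ as above with $R/\rho\le x$.

\begin{Th}\label{T2}
For all $x\ge1$,
\[
\pi x-Cx^{1/3}\le\mathcal N(x)\le\pi x-cx^{1/3}.
\]
For large $x$ the lower bound is realized by a closed path in a curve made of two disjoint simple closed polygons and an arc joining them.
\end{Th}

In particular, the constant $\pi$ in Theorem \ref{T1} is best possible, already for $m=2$.

\section{Moments Finiteness Problem for $n\ge3$}

A \emph{graph} is a finite union $\Gamma\subset\R^n$ of rectifiable simple arcs, its \emph{edges}, any two of which are disjoint or meet in exactly one point, an endpoint of both. Every Lipschitz triangulable curve in the sense of \cite{B} is a graph. Let $\gamma_1,\dots,\gamma_k$ be the edges that lie on simple closed curves in $\Gamma$. We call their union the \emph{core} and assume it nonempty; otherwise $N(\Gamma)=0$.

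Let $L$ be the largest length of an edge of the core. Let $R$ and $d$ be the radii of the smallest closed ball and the smallest closed cube containing the core. Cubes have sides parallel to the axes, and the radius of a cube is half its side.

After a subdivision we may assume that no three edges form a simple closed curve. Let $\delta>0$ be the least distance between two disjoint edges of the core.

\begin{Th}\label{T3}
For every such graph,
\[
N(\Gamma)\le300\,n\,\frac R\delta\,\log\frac{5L}{\delta}.
\]
\end{Th}

The corresponding result of \cite{B} requires an additional condition.
\begin{itemize}
\item[(*)] There are pairwise disjoint open cubes $K_i$ centered at points $c_i\in\gamma_i$ such that $K_i$ meets no $\gamma_j$ with $j\ne i$, the set $K_i\cap\gamma_i$ is connected, and some coordinate $x_{s_i}$ is injective on it.
\end{itemize}
Let $r$ be the least radius of the cubes $K_i$. Let $l$ be the least of the linear measures of the sets $x_{s_i}(\frac12K_i\cap\gamma_i)$, where $tK_i$ is the dilate of $K_i$ about $c_i$. Theorem 3.4 of \cite{B} shows that it suffices to use moments of degree at most $2\pi n\frac dr\frac Ll+1$ in each variable (with lengths measured in the $\ell_1$-norm). The total degree is thus of order $n^2\frac dr\frac Ll$.

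\begin{Th}\label{T4}
If a graph satisfies {\rm(*)}, then
\[
N(\Gamma)\le300\,n^{3/2}\,\frac dr\,\log\frac{2L}{l}.
\]
\end{Th}

For each fixed $n\ge3$, both theorems are optimal up to a constant factor.

\begin{Th}\label{T5}
There are absolute constants $c,x_0>0$ with the following property. For all $n\ge3$ and $x,y\ge x_0$ there is a connected polygonal graph $\Gamma\subset\R^n$ satisfying the hypotheses of Theorems \ref{T3} and \ref{T4}, with
\[
\max\{R/\delta,\ d/r\}\le x,\qquad\max\{L/\delta,\ L/l\}\le y,
\]
and a closed Lipschitz path in $\Gamma$ whose moments of degrees $\le c\,x\log y$ vanish, although not all of its moments do.
\end{Th}

Thus the lengths of the edges, which play no role in the plane, must enter the bound in space. We do not determine the best dependence on $n$.

\section{Applications to Center Problem for ODEs}

Let $G$ be a Lipschitz path with $G(a)=G(b)=0$ whose image $\Gamma$ is Lipschitz triangulable. Suppose that $G$ \emph{covers an Eulerian trail}, that is, it factors continuously through a map of an arc or a circle that runs through each edge of $\Gamma$ exactly once. These assumptions hold if $G$ is nonconstant and analytic near $[a,b]$. Under them, \eqref{ode} has a universal center if and only if all moments of $G$ vanish \cite[Theorems 4.1 and 4.2]{B}. The theorems above therefore give the following.

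\begin{Cor}
Let $G$ be as above, and let $\Gamma$ contain a simple closed curve.

{\rm(1)} For $n=2$, the Abel equation \eqref{ode} has a universal center if and only if
\[
\int_a^b g_1^{k_1}g_2^{k_2}g_2'\,dt=0\qquad\text{for all } k_1\ge1,\ k_2\ge0\text{ with } k_1+k_2<\frac{\pi R}{\rho}-1.
\]

{\rm(2)} For $n\ge3$, equation \eqref{ode} has a universal center if and only if the moments of $G$ vanish up to the degree given by Theorem \ref{T3} or, under {\rm(*)}, by Theorem \ref{T4}.
\end{Cor}

\section{Auxiliary Results}

\subsection{Polynomials on the sphere}
Let $\mathcal P_N$ be the space of polynomials of degree $\le N$ on $\R^n$, with $\mathcal P_{-1}=\{0\}$. Let $\Pi_N$ be the space of their restrictions to the unit sphere $\Sp\subset\R^3$. Integrals over $\Sp$ are taken with respect to area, and $\|\cdot\|$ is the supremum norm on $\Sp$. Write $\theta_e$ for the spherical distance from $e\in\Sp$. For an integer $M\ge2$ put $h=\pi/M$ and
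\[
v_e=v_{e,M}=\sgn\sin M\theta_e,\qquad P_e=\frac{\sin M\theta_e}{\sin\theta_e\,(\cos\theta_e-\cos h)}.
\]

\begin{Lm}\label{L1}
{\rm(a)} $v_e\perp\Pi_{M-2}$ and $P_e\in\Pi_{M-2}$.

{\rm(b)} $P_e>0$ for $\theta_e<2h$. If $M\ge3$, then $cM^3\le P_e\le CM^3$ for $\theta_e\le3h/2$. For $\theta_e>h$ we have $P_e=-v_e|P_e|$ a.e.\ and $|P_e|\ge2|\sin M\theta_e|/\theta_e^3$.

{\rm(c)} If $|W|\le1$ and $W\perp\Pi_{M-2}$, then
\begin{equation}\label{id}
\int_{\theta_e>h}|W-v_e|\,|P_e|=\int_{\theta_e<h}(1-W)P_e .
\end{equation}
\end{Lm}

\begin{proof}
(a) The average of $P\in\Pi_{M-2}$ over rotations about $e$ is $p(\cos\theta_e)$ with $\deg p\le M-2$. Hence
\[
\int v_eP=\pi\int_{-\pi}^{\pi}\sgn(\sin M\theta)\,p(\cos\theta)\sin\theta\,d\theta=0,
\]
because the first factor contains only frequencies $\ge M$ and the rest only frequencies $\le M-1$. Next, $\sin M\theta/\sin\theta$ is a polynomial of degree $M-1$ in $\cos\theta$ vanishing at $\theta=h$. So $P_e\in\Pi_{M-2}$.

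(b) The signs are read off from the definition. Put $t=M\theta_e$ and use $\cos\theta-\cos h=2\sin\frac{h+\theta}2\sin\frac{h-\theta}2$. For $t\le3\pi/2$ this shows that $P_e$ is comparable to $M^3\sin t/(t(\pi^2-t^2))$, and the last quotient is continuous and positive on $[0,3\pi/2]$. The final inequality follows from $\sin\theta\le\theta$ and $\cos h-\cos\theta\le\theta^2/2$.

(c) By (a), $\int(W-v_e)P_e=0$. The integrand equals $(W-1)P_e$ for $\theta_e<h$. For $\theta_e>h$ it equals $(1-Wv_e)|P_e|=|W-v_e||P_e|$.
\end{proof}

The functions $v_{e,M}$ and $v_{e,M+1}$ have opposite signs on the set
\[
Z_e=\bigcup_{j=1}^M\Bigl\{\frac{j\pi}{M+1}<\theta_e<\frac{j\pi}{M}\Bigr\}.
\]

\begin{Lm}\label{L2}
For all $P\in\Pi_{M-1}$ we have $\int_{Z_e}|P|\ge cM^{-5}\|P\|$.
\end{Lm}

\begin{proof}
Let $\|P\|=1$. Restrict $P$ to a great circle through $e$ and a point where $|P|=1$, parametrized by arc length from $e$. This gives a trigonometric polynomial $T$ of degree $\le M-1$. Put $b=\max_{1\le j\le2M-1}|T(jh)|$. Since $\sum_{j=0}^{2M-1}(-1)^jT(jh)=0$, we have $|T(0)|\le(2M-1)b$. By discrete Fourier inversion, each of the $2M-1$ coefficients of $T$ has modulus at most $2b$. Therefore $b\ge1/(4M)$.

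So $|P(\xi)|\ge1/(4M)$ at some point $\xi$ with $\theta_e(\xi)=jh$, $1\le j\le M$. By Bernstein's inequality, $|P|\ge1/(8M)$ within distance $1/(8M^2)$ of $\xi$. This neighbourhood contains a cap of radius $1/(16M^2)$ lying in $Z_e$.
\end{proof}

\subsection{Functions with vanishing moments}

\begin{Lm}\label{L3}
Let $0<\rho\le R$ and $\Lambda\ge1$. Let $u$ be a measurable function on $\R^n$ with $|u|\le\Lambda$, $u\ge1$ for $|y|<\rho$, and $u=0$ for $|y|>R$. Then $\int up\ne0$ for some polynomial $p$ of degree at most $6(R/\rho)(n+1+\log\Lambda)$.
\end{Lm}

\begin{proof}
We use a kernel of Jackson type. Let $k$ be the least odd integer $\ge2R/\rho$, so that $k-1\le3R/\rho$. The function $\kappa(t)=\sin(k\arcsin t)/(kt)$ is an even polynomial of degree $k-1$. It satisfies $|\kappa(t)|\le1/(kt)$ on $(0,1]$ and $\kappa\ge\sin1$ on $[0,1/k]$.

Put $q=n+\lceil\log\Lambda\rceil$ and $p(y)=\kappa(|y|/R)^{2q}$. This polynomial has the required degree. If $V$ is the volume of a ball of radius $R/k$, then
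\[
\int_{|y|<\rho}p\ge V(\sin1)^{2q},\qquad
\int_{\rho<|y|<R}p\le V\frac n{2q-n}\Bigl(\frac R{k\rho}\Bigr)^{2q-n}\le V2^{n-2q}.
\]
Since $(2\sin1)^2>e$, we have $(2\sin1)^{2q}>2^n\Lambda$. Hence $\int up>0$.
\end{proof}

\subsection{Correction of moments}
Let $Q$ be an oriented square with a marked side, its \emph{base}. We write $Q(s)$ for the rectangle in $Q$ with the same base and $s$ times the height.

\begin{Lm}\label{L4}
Let $n\ge2$, $N\ge1$, and let $O\subset\R^n$ be open and nonempty. There are $\eta>0$ and pairwise disjoint closed oriented squares $Q_i,Q_i'\subset O$, $1\le i\le p$, with the following property. If the moments of degrees $\le N$ of a cycle $\sigma$ in $\R^n$ have modulus less than $\eta$, then for some $s\in[\frac14,\frac34]^p$ all moments of degrees $\le N$ of $\sigma+\tau_s$ vanish, where
\[
\tau_s=\sum_{i=1}^p\bigl(\partial Q_i(s_i)-\partial Q_i'\bigr).
\]
For $n=2$ the squares carry the standard orientation.
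\end{Lm}

\begin{proof}
Let $V$ be the space of differentials of $1$-forms with coefficients in $\mathcal P_N$, and let $p=\dim V$. No nonzero element of $V$ vanishes on $O$ minus a finite set. So we can successively choose distinct points $x_i\in O$ and coordinate $2$-planes $E_i$ such that the evaluations at $(x_i,E_i)$ form a basis of $V^*$. Let $d\omega_1,\dots,d\omega_p$ be the dual basis, and put $\mu(\sigma)=(\int_\sigma\omega_j)_{j=1}^p$. The moments of degrees $\le N$ of a cycle $\sigma$ vanish if and only if $\mu(\sigma)=0$.

Take disjoint squares $Q_i$ and $Q_i'$ parallel to $E_i$, within distance $3\lambda$ of $x_i$, with areas $\lambda^2$ and $\lambda^2/2$. By Stokes' formula,
\[
\lambda^{-2}\mu_j(\tau_s)=s_j-\tfrac12+O(\lambda)
\]
uniformly in $s$. Fix $\lambda$ so small that the error is at most $1/8$. If $|\mu_j(\sigma)|\le\lambda^2/8$ for all $j$, then $s\mapsto s-\lambda^{-2}\mu(\sigma+\tau_s)$ maps $[\frac14,\frac34]^p$ continuously to itself. Brouwer's theorem gives the required $s$.
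\end{proof}

The property in the lemma is preserved, with another $\eta$, when the squares are translated and dilated together.

\section{Proof of Theorem \ref{T1}}

We may assume that the smallest closed disc containing the faces is the unit disc $\Di$, so $R=1$. Put $\theta_0=\arcsin\rho$.

\subsection{Formulae for moments}
Let $\sigma$ be a cycle in $\Gamma$ and let $u$ be its winding number. It is defined and locally constant off a compact subset of $\Gamma$ of area zero. Green's formula for closed rectifiable paths reads
\begin{equation}\label{green}
\int_\sigma p\,dx_1+q\,dx_2=\int_{\R^2}u\,(\partial_1q-\partial_2p)\,dx .
\end{equation}
(It follows from the Cauchy--Pompeiu formula and Fubini's theorem.) Thus the moments of degrees $\le N$ vanish if and only if $u\perp\mathcal P_{N-1}$.

Every value of $u$ is taken on an open set. Since $\Gamma$ has empty interior, it is taken on a whole component of $\R^2\setminus\Gamma$, and this component is a face if the value is nonzero. For the same reason $u=0$ outside $\Di$. Consequently:
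\begin{equation}\label{values}
\begin{gathered}
u\text{ takes finitely many values, and each nonzero value}\\
\text{is taken on an open disc of radius $\rho$ contained in }\Di.
\end{gathered}
\end{equation}
Also, $u=0$ if it vanishes on all faces. So the moments span a space of functionals of dimension at most $m$. Together with \eqref{green}, this reduces the second assertion of the theorem to the first.

\subsection{Lifting to the sphere}
For a bounded function $u$ on $\Di$ define
\[
U(x,x_3)=\sgn(x_3)\,u(x),\qquad(x,x_3)\in\Sp .
\]
Put $z=\sqrt{1-|x|^2}$. The area element of each hemisphere is $dx/z$, so
\[
\int_{\Sp}UP=\int_{\Di}u(x)\,\frac{P(x,z)-P(x,-z)}{z}\,dx .
\]
If $P\in\Pi_N$, the quotient is a polynomial in $x$ of degree $\le N-1$. Every such polynomial $q$ arises in this way, from $P=x_3q/2$. Hence
\begin{equation}\label{lift}
u\perp\mathcal P_{N-1}\iff U\perp\Pi_N .
\end{equation}

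Let $B\subset\Di$ be an open disc with center $a$ and radius $\rho$. Let $e$ be the point of the upper hemisphere lying over $a/\cos\theta_0$; if $\rho=1$, let $e$ be the north pole. Since $|a|\le1-\rho$, this point exists and
\begin{equation}\label{height}
e_3^2\ge1-\frac{1-\rho}{1+\rho}\ge\rho .
\end{equation}
In particular $e_3\ge\sin\theta_0$, so the cap $\{\theta_e<\theta_0\}$ lies in the upper hemisphere. Its boundary is a circle of radius $\rho$ centered at $e\cos\theta_0$. The cap therefore projects onto the interior of an ellipse with center $a$ and semiaxes $\rho$ and $\rho e_3$, which is contained in $B$. We call $e$ the \emph{pole} of $B$.

\subsection{The estimate}
Let $M\ge2$. Suppose that the moments of degrees $\le M-2$ of $\sigma$ vanish but $u\ne0$. Multiplying $\sigma$ by a constant, we may assume $\max u=\max|u|=1$. By \eqref{values}, $u=1$ on a disc of radius $\rho$; let $e$ be its pole. Then $|U|\le1$, $U\perp\Pi_{M-2}$, and $U=1$ for $\theta_e<\theta_0$.

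Suppose $\theta_0>h=\pi/M$. Then the right side of \eqref{id} with $W=U$ is zero. The left side is positive, because $U=1$ and $v_e=-1$ for $h<\theta_e<\min\{\theta_0,2h\}$. This contradiction shows that $M\le\pi/\theta_0$.

Hence $N(\Gamma)$ is finite. If it is positive, we may take $M=N(\Gamma)+1$, which gives $N(\Gamma)\le\pi/\theta_0-1$. If it is zero, this inequality is trivial. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{The upper bound}
Keep the notation of Section 6, with $M=N(\Gamma)+1$, and write $\theta_0=(1-\eps)h$, where $\eps\ge0$. We shall prove that
\begin{equation}\label{goal}
\eps\ge cM^{-2/3}\qquad\text{for all large }M.
\end{equation}
This suffices. Indeed, if $1/\rho\le x$, then $\pi x\ge\pi/\theta_0\ge M(1+\eps)$. So $\pi x\ge N(\Gamma)+cN(\Gamma)^{1/3}$; for bounded $M$ this follows from Theorem \ref{T1}. If $N(\Gamma)\ge x$, the upper bound follows. If $N(\Gamma)<x$, it is obvious.

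In proving \eqref{goal} we may assume that $M$ is large and $\eps\le M^{-2/3}$. Then $\rho\ge h/2$. By \eqref{height}, the cap of radius $3h/2$ about the pole of any disc of radius $\rho$ in $\Di$ lies in the upper hemisphere.

\emph{Step 1: a second disc.} By Lemma \ref{L1}(b), the right side of \eqref{id} with $W=U$ is at most $CM^3\cdot\eps h^2$. Thus
\begin{equation}\label{st1}
\int_{\theta_e>h}|U-v_e||P_e|\le C\eps M .
\end{equation}
The zone $h<\theta_e<3h/2$ has area at least $cM^{-2}$, and on it $v_e=-1$ and $P_e\ge cM^3$. So $u$ takes a value $\le-1+C\eps<0$. By \eqref{values}, this value is taken on a disc of radius $\rho$; let $f$ be its pole. Applying \eqref{id} to $W=-U$ and $f$, we get
\begin{equation}\label{st2}
\int_{\theta_f>h}|U+v_f||P_f|\le C\eps M .
\end{equation}
Let $\beta$ be the spherical distance between $e$ and $f$. The caps of radius $\theta_0$ about these points are disjoint, so $\beta\ge2\theta_0\ge h$.

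\emph{Step 2: the poles are close together.} Rotate the plane so that $e=(\sin\alpha,0,\cos\alpha)$ with $0\le\alpha\le\pi/2$, and put $s=\sin^2\alpha$. The center of the first disc is $a=(\cos\theta_0\sin\alpha,0)$. The point with polar coordinates $(\theta,\varphi)$ about $e$ projects to
\[
x=(\cos\theta\sin\alpha+\sin\theta\cos\varphi\cos\alpha,\ \sin\theta\sin\varphi).
\]
In the sector $h<\theta<h(1+s/16)$, $|\varphi|\le\pi/3$, we have
\[
|x-a|\le|\cos\theta-\cos\theta_0|+\theta\sqrt{1-s/4}\le2h^2+h(1-s/16).
\]
On the other hand, $\rho\ge(1-\eps)h-h^2$. So if $s>16(\eps+3h)$, the sector projects into the disc, and $U>0$ on it. The sector has area at least $csh^2$, and on it $v_e=-1$ and $P_e\ge cM^3$. Then \eqref{st1} gives $s\le C\eps$.

In either case $\alpha\le C\sqrt{\eps+h}$. The same argument applies to $f$ and $-U$, by \eqref{st2}. Therefore
\begin{equation}\label{st3}
\beta\le C\sqrt{\eps+h}.
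\end{equation}

\emph{Step 3: the poles are far apart.} By \eqref{st1} and \eqref{st2},
\[
I:=\int_{\theta_e>h,\ \theta_f>h}|v_e+v_f|\min\{|P_e|,|P_f|\}\le C\eps M .
\]
Put $J=\lfloor\beta/h\rfloor\ge1$, so that $\beta/2\le Jh\le\beta$. The map $(\theta_e,\theta_f):\Sp\to\R^2$ has Jacobian at most $1$ in modulus. Its image contains the square $[Jh,2Jh]^2$, because any $t_1,t_2$ in this small interval satisfy $|t_1-t_2|\le\beta\le t_1+t_2$.

Divide the square into $J^2$ cells of side $h$. On at least half of them $v_e=v_f$. On the concentric square of side $h/2$ in each cell, Lemma \ref{L1}(b) gives $\min\{|P_e|,|P_f|\}\ge c\beta^{-3}$. By the area formula,
\[
I\ge cJ^2h^2\beta^{-3}\ge c/\beta .
\]
With \eqref{st3}, this yields $\eps M\sqrt{\eps+h}\ge c$. For large $M$ this forces $\eps>h$, and then $\eps^{3/2}\ge c/M$. This proves \eqref{goal}.

\subsection{The lower bound: construction of a function}
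Let $M$ be large, and let $k$ be odd with $M^{1/3}\le k<M^{1/3}+2$. Put
\[
\alpha=\frac{\pi}{2k},\qquad N=M-2-11(k+1).
\]
For $\nu=(\nu_1,\nu_3)\in\{\pm1\}^2$ let $e_\nu=(\nu_1\sin\alpha,0,\nu_3\cos\alpha)$. Let $H_\nu$ be the cap of radius $\pi/(M+1)$ about $e_\nu$. The four caps are disjoint. On their union $H$ define $g$ by $g=\nu_1\nu_3$ on $H_\nu$. We shall extend $g$ to a function on $\Sp$ that is bounded by $1$ and orthogonal to $\Pi_N$.

Let $\chi$ be the polynomial of degree $11$ with $\chi(-1)=0$, $\chi(1)=1$ and $\chi'$ proportional to $(1-t^2)^5$. On $[-1,1]$ it satisfies
\[
\chi\ge0,\qquad\chi(t)+\chi(-t)=1,\qquad1-\chi(t)\le C(1-t)^6 .
\]
Put
\[
\phi_\nu=\chi\bigl(\nu_1\sin(k\arcsin x_1)\bigr)\,\chi(\nu_3x_3)\in\Pi_{11(k+1)} .
\]
These functions are nonnegative on $\Sp$ and sum to $1$. On $H_\nu$ the two arguments of $\chi$ are at least $\cos(k\pi/M)$ and $\cos(\alpha+\pi/M)$. Both numbers exceed $1-CM^{-2/3}$, so $1-\phi_\nu\le CM^{-4}$ on $H_\nu$. Define
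\[
W=\sum_\nu\nu_1\nu_3\,\phi_\nu\,\frac{v_{e_\nu,M}+v_{e_\nu,M+1}}2 .
\]
The fraction has modulus at most $1$, equals $1$ a.e.\ on $H_\nu$, and vanishes on $Z_{e_\nu}$. Hence $|W|\le1$ and
\[
\tau:=\int_H|W-g|\le CM^{-6}.
\]
If $P\in\Pi_N$, then $\phi_\nu P\in\Pi_{M-2}$. So $\int WP=0$ by Lemma \ref{L1}(a), and by Lemma \ref{L2}
\[
\int_{\Sp}(1-|W|)|P|\ge\sum_\nu\int_{Z_{e_\nu}}|\phi_\nu P|\ge cM^{-5}\sum_\nu\|\phi_\nu P\|\ge cM^{-5}\|P\| .
\]
The part of the left side coming from $H$ is at most $\tau\|P\|$. Therefore, for large $M$,
\begin{align*}
\Bigl|\int_HgP\Bigr|&\le\Bigl|\int_{\Sp\setminus H}WP\Bigr|+\tau\|P\|\\
&\le\int_{\Sp\setminus H}|P|+(2\tau-cM^{-5})\|P\|\le\int_{\Sp\setminus H}|P| .
\end{align*}
By the Hahn--Banach theorem in $L^1(\Sp\setminus H)$, the function $g$ extends to a function $U$ with $|U|\le1$ and $U\perp\Pi_N$. Since $g$ is odd in $x_3$, we may replace $U$ by its odd part in $x_3$.

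By \eqref{lift} we obtain a function $u$ on $\Di$ with $|u|\le1$ and $u\perp\mathcal P_{N-1}$. It equals $1$ and $-1$ inside two ellipses with minor semiaxis $\cos\alpha\,\sin\frac\pi{M+1}$. Inside these ellipses choose closed convex polygons $\Delta_+$ and $\Delta_-$, each containing a disc of radius $\frac\pi M(1-CM^{-2/3})$.

\subsection{The lower bound: construction of a curve}
Apply Lemma \ref{L4} in the annulus $1<|x|<1+1/M$ to obtain $\eta$, $Q_i$ and $Q_i'$.

Cover $\Di\setminus(\Delta_+\cup\Delta_-)$, up to a set of small area, by squares $Q$ of a fine grid lying in its interior. Replace each $Q$ by a concentric closed square of area slightly less than $|\int_Qu|$, and give it the sign of $\int_Qu$. Omit it if this integral is zero. Give $\Delta_\pm$ the sign $\pm$. The signed sum of the indicators of these disjoint polygons integrates each monomial of degree $\le N-1$ to a value as close to that of $u$ as we wish. By \eqref{green}, we may thus assume that the moments of degrees $\le N$ of their signed boundary have modulus less than $\eta/2$.

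Add the squares $Q_i$ with sign $+$ and $Q_i'$ with sign $-$ to the family. The complement of finitely many disjoint closed Jordan polygons in the disc $|x|<1+1/M$ is connected. So two polygons of the same sign can be joined by a corridor of arbitrarily small area that avoids all the others, and the result is again a closed Jordan polygon. Repeat this until one polygon of each sign remains, attaching corridors to the squares $Q_i$ only along their bases. Make the corridors so thin that they contribute less than $\eta/2$ to each moment of degree $\le N$.

Now cut each $Q_i$ down to $Q_i(s_i)$. We get disjoint closed Jordan polygons $\Omega_\pm\supset\Delta_\pm$. By Lemma \ref{L4}, for a suitable $s$ the moments of degrees $\le N$ of $\partial\Omega_+-\partial\Omega_-$ vanish.

Let $\Gamma$ consist of $\partial\Omega_+$, $\partial\Omega_-$ and a polygonal arc joining them outside both polygons. The above cycle is represented by a closed path in $\Gamma$ that traverses the arc in both directions. Its winding number is not zero, so not all of its moments vanish. Thus
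\[
N(\Gamma)>N\ge M-CM^{1/3},\qquad\frac{\pi R}{\rho}\le M+CM^{1/3}.
\]
Given large $x$, take the largest $M$ with $M+CM^{1/3}\le\pi x$. This gives the lower bound. For bounded $x$ it holds after increasing $C$. \qed

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

\subsection{Reduction to a scalar function}
Orient the edges. If a closed Lipschitz path $G$ in $\Gamma$ has homology class $\sum n_j\gamma_j$, then $\int_G\omega=\sum n_j\int_{\gamma_j}\omega$ for every polynomial $1$-form $\omega$. To see this, cut $G$ into short pieces and replace each by the shortest path in $\Gamma$ with the same endpoints. The new path is homotopic to $G$ and consists of finitely many subarcs of edges, so the formula holds for it. Replacing a piece of length $\lambda$ changes the integral by $O(\lambda^2)$, and the formula for $G$ follows in the limit.

Hence the moments of any cycle are those of a chain $\sigma=\sum a_j\gamma_j$. Suppose $\sigma\ne0$, and normalize it so that $a_i=\max_j|a_j|=1$ for some $i$. We must find a nonzero moment of small degree. For a bounded Borel vector field $F$ with compact support, put
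\[
u(y)=\sum_ja_j\int_{\gamma_j}F(x-y)\cdot dx .
\]
For $p\in\mathcal P_N$, Fubini's theorem gives
\[
\int up\,dy=\int_\sigma\widetilde F(x)\cdot dx,\qquad\widetilde F(x)=\int F(z)\,p(x-z)\,dz .
\]
The components of $\widetilde F$ belong to $\mathcal P_N$. So if $\int up\ne0$, then $\sigma$ has a nonzero moment of degree $\le N$. It remains to choose $F$ and apply Lemma \ref{L3}.

\subsection{Proof of Theorem \ref{T3}}
Let $X$ and $Y$ be the unions of the other edges of the core that contain the initial and the terminal point of $\gamma_i$, respectively. Both are nonempty. They are disjoint because there are no triangles, so $\dist(X,Y)\ge\delta$.

In particular, adjacent vertices of the core are at least $\delta$ apart, and $\delta\le\min\{L,2R\}$. Nonadjacent vertices each have at least two neighbours, so they lie on disjoint edges and are also at least $\delta$ apart.

Mollify the function $\min\{1,\max\{0,3\dist(\cdot,X)/\delta-1\}\}$ at scale $\delta/12$. This gives a smooth function $\psi$ with $|\nabla\psi|\le3/\delta$ that equals $0$ within $\delta/4$ of $X$ and $1$ within $\delta/4$ of $Y$. Let $F=\nabla\psi$ on the $\delta/2$-neighbourhood of $\gamma_i$ and $F=0$ elsewhere.

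Let $|y|<\delta/4$. Then $F(x-y)=0$ for $x\in X\cup Y$ and for $x$ on the edges of the core disjoint from $\gamma_i$. The integral over $\gamma_i$ is the increment of $\psi(\cdot-y)$, which is $1$. So $u(y)=1$. Also, $u(y)=0$ for $|y|>3R$.

For arbitrary $y$, the support of $F(\cdot-y)$ lies in a ball of radius $L$. The edges meeting it have their endpoints in a ball of radius $2L$, which contains at most $(5L/\delta)^n$ vertices of the core. So there are at most $(5L/\delta)^{2n}$ such edges, and $|u|\le(5L/\delta)^{2n+1}$. Lemma \ref{L3} gives a nonzero moment of degree at most
\[
72\,\frac R\delta\Bigl(n+1+(2n+1)\log\frac{5L}\delta\Bigr)\le300\,n\,\frac R\delta\log\frac{5L}\delta .\qed
\]

\subsection{Proof of Theorem \ref{T4}}
Let $r_i$ be the radius of $K_i$. The endpoints of $\gamma_i$ belong to other edges of the core, so they lie outside $K_i$. Hence
\[
l\le r\le r_i\le\min\{L/2,2d\}.
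\]
The coordinate $x_{s_i}$ is monotone on the arc $K_i\cap\gamma_i$. Let $F=\pm l^{-1}\mathbf e_{s_i}$ on $\frac34K_i$ and $F=0$ elsewhere. Here $\mathbf e_{s_i}$ is the coordinate vector, and the sign is $+$ if $x_{s_i}$ increases along the arc and $-$ otherwise.

For $|y|<r/4$ we have $\frac12K_i\subset y+\frac34K_i\subset K_i$, so $u(y)\ge1$. Also, $u(y)=0$ for $|y|>4\sqrt n\,d$.

For arbitrary $y$, suppose that $\gamma_j$ meets $y+\frac34K_i$. Then the cube of radius $r$ about $c_j$ lies in the cube of radius $2L$ about $y+c_i$. These small cubes are disjoint, so there are at most $(2L/r)^n$ such edges. Hence $|u|\le(2L/l)^{n+1}$. Since $2L/l\ge4$, Lemma \ref{L3} gives a nonzero moment of degree at most
\[
96\sqrt n\,\frac dr\,(n+1)\Bigl(1+\log\frac{2L}l\Bigr)\le300\,n^{3/2}\,\frac dr\log\frac{2L}l .\qed
\]

\section{Proof of Theorem \ref{T5}}

\subsection{An extrapolation formula with integer weights}

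\begin{Lm}\label{L5}
For each integer $K\ge1$ there are points $t_j\in[1,2]$ and integers $n_j$, $1\le j\le J$, with $\sum|n_j|\le C^K$, such that
\[
T(0)+\sum_{j=1}^Jn_jT(t_j)=0
\]
for all trigonometric polynomials $T$ of degree $\le K$.
\end{Lm}

\begin{proof}
Give the space of real trigonometric polynomials of degree $\le K+1$ the norm $\int_1^2|T|$. Put $p=2K+3$ and interpolate at the nodes $t+j/p$, $0\le j<p$, where $t\in[1,1+1/p]$. The Lagrange basis polynomials are bounded on $\R$ by
\[
\frac{(\pi p)^{p-1}}{j!\,(p-1-j)!}\le(2\pi e)^p .
\]
Averaging over $t$ gives $\sup_{\R}|T|\le C^K\int_1^2|T|$.

Let $a(T)$ be the coefficient of $\cos(K+1)t$ in $T$, and put $\ell_s(T)=\int_0^1T+s\,a(T)$. The norm of $\ell_s$ is continuous in $s$, lies in $(0,C^K]$ at $s=0$, and tends to infinity with $s$. Choose $s$ so that this norm is a positive integer $A\le C^K+1$.

By the Hahn--Banach theorem, $\ell_s(T)=\int_1^2wT$ for some $w$ with $|w|\le A$. The norm is attained at some $T_*\ne0$, which forces $w=A\sgn T_*$ a.e. For $T$ of degree $\le K$, apply this to $T'$:
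\[
T(1)-T(0)=A\int_1^2T'\,\sgn T_* .
\]
Since $T_*$ has at most $2K+2$ zeros in $[1,2]$, this is a formula of the required form.
\end{proof}

\subsection{A cycle with vanishing moments}
It suffices to treat $n=3$, since $\R^3\subset\R^n$. Fix integers $K\ge1$ and $D\ge10$, and put $N=DK-1$. Take $t_j,n_j$ from Lemma \ref{L5} and set $t_0=0$, $n_0=1$.

Let $E$ be the oriented boundary of the square
\[
\{D\le x_1\le D+1,\quad x_2=0,\quad0\le x_3\le1\},
\]
and let $E_\theta$ be its rotation by the angle $\theta$ about the $x_3$-axis. Put
\[
\sigma_q=\sum_{j=0}^Jn_jE_{(t_j+2\pi q)/D},\qquad\sigma=\sum_{q=0}^{D-1}\sigma_q .
\]
Let $\omega$ be a $1$-form with coefficients in $\mathcal P_N$. Then $\Phi(\theta)=\int_{E_\theta}\omega$ is a trigonometric polynomial of degree $\le N+1=DK$. So $T(t)=\sum_q\Phi((t+2\pi q)/D)$ is a trigonometric polynomial of degree $\le K$. By Lemma \ref{L5}, $\int_\sigma\omega=0$.

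Join the inner lower corner of $E_{2\pi q/D}$ to those of the other squares of $\sigma_q$ by segments, each traversed in both directions. This represents $\sigma_q$ by a closed polygonal path $G_q$ of length at most $C^K$. Different paths $G_q$ are more than $2$ apart.

Let $I_q$ be the outer vertical side of $E_{2\pi q/D}$. The path $G_q$ passes through it exactly once. The part of $I_q$ with $\frac14\le x_3\le\frac34$ is at distance at least $\frac14$ from $G_q\setminus I_q$.

\subsection{Removing self-intersections}
Take the squares of Lemma \ref{L4} in an open ball, and let $b$ be the highest point of its boundary. Join $b$ to the midpoint of the base of each $Q_i$, and to a corner of each $Q_i'$, by polygonal arcs in the ball that meet the squares only at their endpoints. Traversing these arcs in both directions, we represent $\tau_s$ by a closed polygonal path starting at $b$.

Shrink and translate this configuration so that $b=(D,0,0)$, the ball has diameter less than $1/10$, and the path has length at most $1$ for all $s$. The ball then lies below the plane $x_3=0$. Insert the path into $G_0$ at $b$. Let $\eta$ be the constant of Lemma \ref{L4} for the new squares.

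Keep fixed the segments $I_q$ and the parts of $\partial Q_i(s_i)$ outside $Q_i(\frac18)$. The rest of our paths consists of finitely many polygonal paths that do not depend on $s$. Their endpoints are distinct, and they meet the segments $I_q$ and the closures of the sets $Q_i\setminus Q_i(\frac18)$ only at these endpoints. Keep short initial and final segments of these paths, and move their other vertices slightly into general position. In $\R^3$ this makes them simple and pairwise disjoint.

If the displacement is small enough, it changes each moment of degree $\le N$ by less than $\eta$, and the change does not depend on $s$. By Lemma \ref{L4}, for a suitable $s$ we obtain $D$ disjoint simple closed polygons whose sum has vanishing moments of degrees $\le N$. They have lengths at most $C^K$ and are more than $1$ apart. The part $\frac14\le x_3\le\frac34$ of $I_q$ remains more than $\frac15$ away from all points of the polygons outside $I_q$.

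\subsection{The parameters}
Divide the $q$-th polygon into four edges by the points of $I_q$ at heights $0.3$, $0.4$, $0.5$ and $0.6$. Then $\delta=0.1$. The cubes of radius $0.04$ centered on $I_q$ at heights $0.35$, $0.45$, $0.55$ and $0.65$ satisfy (*), with $r=l=0.04$. Moreover, $R,d\le D+2$ and $L\le C^K$.

Join consecutive polygons at their vertices by disjoint polygonal arcs, subdivided into edges. This gives a connected graph $\Gamma$ whose core is the union of the polygons. The sum of the polygons is represented by a closed path in $\Gamma$ that traverses the joining arcs in both directions. Its moments of degrees $\le DK-1$ vanish. Its homology class is nonzero, so by Section 8 not all of its moments vanish.

Finally, for large $x$ and $y$, take $D=\lfloor x/25\rfloor-2$ and $K=\lfloor c\log y\rfloor$ with $c$ sufficiently small. \qed

\end{document}
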